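\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{On generalized linearizing transformations of third order ordinary differential equations: a criterion and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a third order ordinary differential equation to be linearizable by the nonlocal, derivative dependent transformation of Chandrasekar, Senthilvelan and Lakshmanan. No first integral has to be known in advance, and for rational equations the test needs only differentiation and elimination. We then determine how many such transformations an equation can have. Up to projective changes they form an algebraic variety whose components have dimension $0$, $3$ or $6$. Dimension $6$ occurs exactly for equations contact equivalent to $\dddot x=0$. An equation has infinitely many inequivalent transformations exactly when it is locally contact equivalent to the equation of the plane sections of a surface. For every other rational equation the transformations are found from a linear system with algebraic coefficients. Examples with no transformation, with exactly one, and with a three parameter family are worked out.

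\medskip\noindent\textbf{Keywords:} linearization, nonlocal transformation, equivalence problem, W\"unschmann invariant
\end{abstract}

\section{Introduction}

Chandrasekar \textit{et al.} (2006) extended the Prelle--Singer procedure to the equation
\begin{equation}\label{ode}
\dddot x=\phi(t,x,\dot x,\ddot x)
\end{equation}
and used its first integrals to construct linearizing transformations. The most general of these is their \emph{generalized linearizing transformation} (GLT),
\begin{equation}\label{glt}
\hat w=G_3(t,x,\dot x),\qquad dz=G_2(t,x,\dot x,\ddot x)\,dt,\qquad \frac{d\hat w}{dz}=G_1(t,x,\dot x),
\end{equation}
which takes \eqref{ode} to $d^3\hat w/dz^3=0$. Point, contact and generalized Sundman transformations to this linear equation are special cases. The construction starts from a first integral of a suitable shape. It cannot tell whether a given equation has a GLT, or how many it has. Further transformations were extracted from known integrals in Chandrasekar \textit{et al.} (2010).

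Criteria are available for the narrower classes. Point and contact transformations were treated by Chern (1940), Sato \& Yoshikawa (1998) and Ibragimov \& Meleshko (2005), and more recently by Lyakhov \textit{et al.} (2020) and Abuloha \textit{et al.} (2026). Generalized Sundman transformations were treated by Euler \textit{et al.} (2003) and Nakpim \& Meleshko (2010). The closest work is that of Thailert \& Suksern (2014). They obtained conditions for a derivative dependent extension of the Sundman transformation, in which the new dependent variable is still a function of $t$ and $x$. We know of no criterion for the full class \eqref{glt}, and of no result on the size of the set of GLTs of an equation.

In this paper we settle both questions. We work locally with holomorphic functions and write $p=\dot x$, $q=\ddot x$. We shall see that a GLT amounts to a map from $(t,x,p)$-space to the plane which sends solutions into straight lines. Two GLTs are called \emph{equivalent} if these maps differ by a projective transformation. The \emph{plane section equation} of a non-planar surface $\mathbf X(t,x)$ in $\C^3$ is the third order equation whose solutions are the curves $c_0+\mathbf c\cdot\mathbf X=0$. For $\mathbf X=(t,x,f(t,x))$ it reads
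\begin{equation}\label{sections}
\dddot x=\frac{q\,(e_1^3f+3q\,e_1f_x)}{e_1^2f},\qquad e_1=\partial_t+p\,\partial_x .
\end{equation}
Let $W$ denote the W\"unschmann invariant of \eqref{ode}, given in \eqref{PW} below.

\begin{theorem}\label{main}
An equation \eqref{ode} that admits a GLT has the form
\begin{equation}\label{cubic}
\dddot x=a_0+a_1q+a_2q^2+a_3q^3,\qquad a_i=a_i(t,x,p).
\end{equation}
Let the $a_i$ be holomorphic near a point $o$ of $(t,x,p)$-space.
\begin{enumerate}
\item[(a)] The equivalence classes of GLTs at $o$ are in bijection with the points of an algebraic set $\cX_o\subset\C^8$. Its equations are obtained from the $a_i$ by differentiation and arithmetic. In particular, a GLT exists at $o$ if and only if these equations have a common zero.
\item[(b)] If $W\equiv0$, then $\cX_o\cong\C^6$.
\item[(c)] If $W\not\equiv0$, every irreducible component of $\cX_o$ is a point or has dimension $3$. If a component has dimension $3$, then near points arbitrarily close to $o$ the equation is contact equivalent to a plane section equation, and the component corresponds to the family of planes in projective space.
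\item[(d)] Every plane section equation has a three parameter family of inequivalent GLTs.
\end{enumerate}
\end{theorem}

The case $W\equiv0$ is contact equivalent to $\dddot x=0$, which is \eqref{sections} with $f=t^2$. So \emph{the plane section equations are, up to contact transformations, the only ones with infinitely many inequivalent GLTs}. No equation has a maximal family with one, two, four or five parameters.

The paper is organized as follows. In \S2 we reduce the search for a GLT to two determining equations. In \S3 we close them into a first order system, which gives part (a) and an explicit obstruction. In \S4 we prove the classification. Examples are given in \S5 and our conclusions in \S6.

\section{Determining equations}

\subsection{GLTs as maps to the plane}

Put
\[
e_1=\partial_t+p\,\partial_x,\qquad e_2=\partial_p,\qquad L=[e_1,e_2]=-\partial_x,\qquad D=e_1+q\,e_2+\phi\,\partial_q .
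\]
The fields $e_1,e_2$ span the contact distribution $H$, and both commute with $L$.

Given \eqref{glt}, let $A=G_1^2/2$ and $B=G_3$. Then $G_2=DB/G_1$ and $d^2\hat w/dz^2=DA/DB$. For $d^3\hat w/dz^3=0$ to be of third order in $x$, this ratio must depend on $q$. Hence \emph{a GLT is a pair of functions $A,B$ of $(t,x,p)$ such that}
\begin{equation}\label{AB}
e_1A\;e_2B-e_2A\;e_1B\neq0,\qquad DB\;D^2A-DA\;D^2B=0 .
\end{equation}
Conversely, such a pair gives back \eqref{glt}, after a constant is added to $A$ to make it non-zero.

The second condition says that $(A,B)$ maps each solution into a line. It is preserved by projective transformations of $(A,B)$. For instance, the second transformation of Chandrasekar \textit{et al.} (2010, \S3.5.2) is $(A/B,1/B)$ up to constant factors. The notion of a GLT is also invariant under contact transformations. Solving \eqref{AB} for $\phi$ gives \eqref{cubic}, which we assume from now on.

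\subsection{A calculus of binary forms}

A \emph{form of degree $n$} is a homogeneous polynomial of degree $n$ in auxiliary variables $y_1,y_2$, with coefficients depending on $(t,x,p)$. Linear forms are written $\lambda=\lambda_1y_1+\lambda_2y_2$, and are identified with covectors on $H$. Let $\partial_a=\partial/\partial y_a$ and $\{T,U\}=\partial_1T\,\partial_2U-\partial_2T\,\partial_1U$. Define
\begin{gather*}
\Phi=a_0y_1^3+a_1y_1^2y_2+a_2y_1y_2^2+a_3y_2^3,\qquad \Psi=L\Phi,\qquad \nabla_a=e_a+\tfrac16\{\partial_a\Phi,\,\cdot\,\},\\
S=y_1\nabla_1+y_2\nabla_2,\qquad \delta=\partial_2\nabla_1-\partial_1\nabla_2 .
\end{gather*}
Here $\nabla$ is a connection of the contact projective structure of \eqref{cubic} (Fox 2005; Godli\'nski \& Nurowski 2009), but only the formulae are needed. The derivation $S$ raises the degree by one and $\delta$ lowers it by one. On a linear form, $\delta\lambda=e_1\lambda_2-e_2\lambda_1$. Set
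\begin{equation}\label{PW}
P=\tfrac1{12}(e_1\partial_2\Phi-e_2\partial_1\Phi)+\tfrac1{72}\{\partial_1\Phi,\partial_2\Phi\},\qquad W=\Psi-2SP .
\end{equation}

Putting $y=(1,q)$ turns a form $T$ of degree $n$ into a polynomial in $q$, and then
\[
ST=DT-\tfrac n3\phi_qT,\qquad 4P=-\phi_p+\tfrac13D\phi_q-\tfrac29\phi_q^2 .
\]
It follows that
\[
-54W=9D^2\phi_q-27D\phi_p-18\phi_qD\phi_q+18\phi_p\phi_q+4\phi_q^3+54\phi_x,
\]
which is the W\"unschmann invariant. We use two classical facts about it (Chern 1940; Sato \& Yoshikawa 1998). Its vanishing is contact invariant, and \eqref{cubic} is contact equivalent to $\dddot x=0$ exactly when $W\equiv0$. It also follows that, on functions,
\begin{equation}\label{linop}
S^3+4PS+\Psi=D^3-\phi_qD^2-\phi_pD-\phi_x ,
\end{equation}
the operator of the variational equation of \eqref{ode}.

\begin{lemma}\label{calc}
For forms $T,U$ of degrees $n,j$,
\begin{gather}
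(n+1)\nabla_1T=\partial_1ST+y_2\,\delta T,\qquad (n+1)\nabla_2T=\partial_2ST-y_1\,\delta T,\label{c1}\\
(\delta S-S\delta)T=(n+1)\big(LT+2\{P,T\}\big),\qquad (LS-SL)T=\tfrac13\{\Psi,T\},\label{c2}\\
\delta(TU)=\Big(1+\frac j{n+1}\Big)U\delta T+\Big(1+\frac n{j+1}\Big)T\delta U+\frac{\{ST,U\}}{n+1}+\frac{\{SU,T\}}{j+1},\label{c3}\\
S\{T,U\}=\frac{n\{ST,U\}-jU\delta T}{n+1}+\frac{j\{T,SU\}+nT\delta U}{j+1}.\label{c4}
\end{gather}
Moreover $\delta W=6LP-2S\delta P$.
\end{lemma}

\begin{proof}
Equation \eqref{c1} follows from Euler's identity. The coefficients $\partial_c\nabla_by_a$ are third derivatives of $\Phi$. They are symmetric in $b,c$ and trace free, so they cancel in $\delta S-S\delta$, which equals $(n+1)[\nabla_1,\nabla_2]$. By the definition of $P$ we have $[\nabla_1,\nabla_2]=L+2\{P,\cdot\}$. The second part of \eqref{c2} follows from $S=y_1e_1+y_2e_2+\frac13\{\Phi,\cdot\}$.

Each $\nabla_a$ is a derivation of both the product and the bracket. Put $T*U=\nabla_1T\,\partial_2U-\nabla_2T\,\partial_1U$. Then
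\begin{align*}
\delta(TU)&=U\delta T+T\delta U+T*U+U*T,\\
S\{T,U\}&=\{ST,U\}-T*U+\{T,SU\}+U*T .
\end{align*}
By \eqref{c1}, $(n+1)\,T*U=\{ST,U\}+jU\delta T$. This gives \eqref{c3} and \eqref{c4}.

Applying $L$ to the definition of $P$ gives $\delta\Psi=12LP$, and \eqref{c2} gives $\delta SP=S\delta P+3LP$. The last formula follows.
\end{proof}

\subsection{The two determining equations}

With a linear form $\lambda$ we associate
\begin{equation}\label{defs}
\kappa=\delta\lambda,\qquad Q=S\lambda+\tfrac12\lambda^2+2P,\qquad \rho=\tfrac13(L\lambda-S\kappa).
\end{equation}
Up to a factor, $\rho$ is the differential of $\lambda$ in the complex of Rumin (1994). Indeed, extend $\lambda$ to a one-form by giving it the value $\kappa$ on $L$. This one-form is closed exactly when $\rho=0$. Therefore
\begin{equation}\label{exact}
\rho=0\quad\Longleftrightarrow\quad \lambda=Sg/g\ \text{ locally, for some function } g(t,x,p).
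\end{equation}

By \eqref{c3}, $\delta(\lambda^2)=3\kappa\lambda-\{\lambda,Q\}+2\{\lambda,P\}$. The first part of \eqref{c2}, applied to $\lambda$, then gives the identity
\begin{equation}\label{ident}
3S\kappa=\delta Q+\tfrac12\{\lambda,Q\}-\tfrac32\kappa\lambda+3\{\lambda,P\}-2\delta P-6\rho .
\end{equation}

\begin{proposition}\label{det}
The equivalence classes of GLTs are in bijection with the linear forms $\lambda$ that satisfy
\begin{align}
SQ+2\lambda Q+W&=0,\label{E1}\\
\delta Q-\{\lambda,Q\}&=\rho .\label{E2}
\end{align}
The fibres of the map $(A,B)$ are tangent to $V=L+\lambda_2e_1-\lambda_1e_2$. The map is recovered as $(A,B)=(f_1/f_0,f_2/f_0)$, where $f_0,f_1,f_2$ is a basis of solutions of the linear system
\begin{equation}\label{linear}
Sf=K,\qquad SK=-kK+Nf,\qquad \delta K=\{\lambda,K\}+\sigma f,
\end{equation}
with $k=\lambda/3$, $\sigma=\kappa/3$ and $N=-4P-5Sk-7k^2$.
\end{proposition}

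Written out, \eqref{E1} is
\begin{equation}\label{ric}
S^2\lambda+3\lambda S\lambda+\lambda^3+4P\lambda+\Psi=0 .
\end{equation}
This is the Riccati equation of \eqref{linop}. It says that $(\partial_x,\lambda_1+\lambda_2q)$ is a $\lambda$-symmetry in the sense of Muriel \& Romero (2001). The relation of such symmetries to the Prelle--Singer null forms is described by Mohanasubha \textit{et al.} (2015).

\begin{proof}
Given a GLT, choose $c$ so that $\mathbf F=c\,(1,A,B)$ has $\det(\mathbf F,e_1\mathbf F,e_2\mathbf F)=1$. Expand $\delta S\mathbf F=L\mathbf F$ and $S^2\mathbf F$ in this frame. The second condition in \eqref{AB} reads $\det(\mathbf F,S\mathbf F,S^2\mathbf F)=0$. Hence the components of $\mathbf F$ satisfy a system \eqref{linear} with some linear forms $\lambda,k$, a function $\sigma$ and a quadratic form $N$.

By \eqref{c1}, this system prescribes $e_a$ of the unknowns $f,K_1,K_2$ through a matrix with trace $\frac12(\lambda_a-3k_a)$. Since the determinant is constant, $k=\lambda/3$. The last equation of \eqref{linear} gives $V\mathbf F=\sigma\mathbf F$, so $\lambda$ depends only on the equivalence class.

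It remains to decide when \eqref{linear}, with $k=\lambda/3$ and arbitrary $\sigma,N$, has three independent solutions. Use the system to extend $e_1,e_2$ to linear expressions in $f,K_1,K_2$. Let $L$ be the commutator of the extensions, and put $\Omega_a=[L,e_a]$. The $\Omega_a$ are trace free matrices, and the system is completely integrable exactly when both vanish. The identities \eqref{c1}--\eqref{c4} remain valid, except that $LS-SL$ acquires the extra term $\Omega=y_1\Omega_1+y_2\Omega_2$.

\emph{The condition $\Omega f=0$.} From \eqref{c3} and \eqref{c4},
\begin{align*}
\delta(kK)&=\tfrac32K\delta k+5k\{k,K\}+\tfrac12\{Sk,K\}+\tfrac12(3k\sigma-\{k,N\})f,\\
S\{k,K\}&=\tfrac12\{Sk,K\}-\tfrac12K\delta k+k\{k,K\}+\tfrac12(\{k,N\}+k\sigma)f,\\
\delta(Nf)&=f\delta N-\{N,K\}.
\end{align*}
Since $Lf=\delta K$, equation \eqref{c2} gives $2\Omega f=\delta SK-3S\delta K-4\{P,K\}$. Thus
\[
2\Omega f=3(\delta k-\sigma)K-\{N+5Sk+7k^2+4P,K\}+\big(\delta N-4\{k,N\}-6k\sigma-3S\sigma\big)f .
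\]
The terms in $K$ vanish exactly when $\sigma$ and $N$ have the stated values. Then $N=-\frac53Q+\frac1{18}\lambda^2-\frac23P$, and the coefficient of $f$ is
\[
-S\kappa-\tfrac53\delta Q+\tfrac{13}6\{\lambda,Q\}+\{\lambda,P\}-\tfrac23\delta P-\tfrac12\kappa\lambda .
\]
By \eqref{ident} this equals $-2(\delta Q-\{\lambda,Q\}-\rho)$. We obtain \eqref{E2}.

\emph{The condition $\Omega K=0$.} Assume $\Omega f=0$. The Jacobi identity gives $[e_1,\Omega_2]=[e_2,\Omega_1]$. Applied to $f$, it shows that
\[
\Omega_aK_b=\textstyle\sum_cT_{ab}^cK_c+U_{ab}f
\]
is symmetric in $a,b$. Let $\nu$ be the substitution $f\mapsto0$, $K_1\mapsto-y_2$, $K_2\mapsto y_1$. As $T$ is symmetric and trace free, it vanishes exactly when the cubic form $\nu(\Omega K)$ does. In that case the Jacobi identity applied to $K_c$ gives $U_{2c}K_1=U_{1c}K_2$, so $U=0$ as well.

By \eqref{linear} and \eqref{c1}, $\nu\circ S=(S+k)\circ\nu$. Also $\nu(K)=0$, $\nu(Lf)=\lambda$ and $\nu(\{\Psi,K\})=3\Psi$. Using $LK=SLf$ we find
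\[
\nu(\Omega K)=\nu\big(LSK-SLK-\tfrac13\{\Psi,K\}\big)=-k(S+k)\lambda+N\lambda-(S+k)^2\lambda-\Psi .
\]
This is minus the left side of \eqref{ric}. We obtain \eqref{E1}.

Finally, a fundamental solution of \eqref{linear} gives a pair satisfying \eqref{AB}. Any two fundamental solutions differ by a constant matrix, so they give equivalent GLTs.
\end{proof}

We shall need the effect of a contact transformation on $\lambda$. With $\theta=dx-p\,dt$ we have $\theta(V)=-1$ and $\lambda=d\theta(V,\cdot)|_H$. Replacing $\theta$ by $c\theta$ adds $Sc/c$ to $\lambda$, and this term is the same for all GLTs. So \emph{the difference of two solutions is a contact invariant covector on $H$}.

\section{The linearization test}

\subsection{A closed system and an obstruction}

\begin{proposition}\label{closedprop}
Equations \eqref{E1} and \eqref{E2} are equivalent to the following system for the eight coefficients $u=(\lambda,\kappa,Q,\rho)$:
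\begin{equation}\label{closed}
\begin{aligned}
S\lambda&=Q-\tfrac12\lambda^2-2P,&\qquad \delta\lambda&=\kappa,\\
SQ&=-2\lambda Q-W,& \delta Q&=\rho+\{\lambda,Q\},\\
S\rho&=-2\lambda\rho-\tfrac25\big(\delta W-\{\lambda,W\}\big),& \delta\rho&=0,\\
S\kappa&=-\tfrac53\rho+\tfrac12\{\lambda,Q\}-\tfrac12\kappa\lambda+\{\lambda,P\}-\tfrac23\delta P. &&
\end{aligned}
\end{equation}
Every solution also satisfies the algebraic relation
\begin{equation}\label{obs}
40Q\rho-4\{Q,W\}+12\kappa W-\{\lambda,SW\}-3\lambda\,\delta W+10LW-2S\delta W+8\{P,W\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
The equation for $S\kappa$ is \eqref{ident} combined with \eqref{E2}. Conversely, \eqref{closed} and \eqref{ident} force $\rho$ to have the value \eqref{defs}. We have $\delta\rho=0$ because $\delta L\lambda=L\kappa=\delta S\kappa$.

To find $S\rho$ we compute $LQ$ in two ways. Write $E=\{\lambda,Q\}$ and $Y=\{\lambda,W\}$. Lemma~\ref{calc} gives
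\begin{align*}
SE&=-\tfrac32\lambda E-\{P,Q\}-\kappa Q-\tfrac23Y+\tfrac13\lambda\rho,\\
\delta(\lambda Q)&=2\kappa Q+\tfrac43\lambda\rho+\tfrac32\lambda E-\{P,Q\}+\tfrac13Y,\\
S\{\lambda,P\}&=-\tfrac12\{P,Q\}-\tfrac12\lambda\{\lambda,P\}-\kappa P+\tfrac23\{\lambda,SP\}+\tfrac13\lambda\,\delta P .
\end{align*}
Put $\Theta=\kappa Q+\frac12\lambda E+\{P,Q\}$. The first part of \eqref{c2}, applied to $Q$, yields
\[
LQ=-\tfrac13(\delta W+S\rho)-\lambda\rho-\Theta .
\]
On the other hand, by \eqref{defs} and the second part of \eqref{c2},
\[
LQ=SL\lambda+\tfrac13\{\Psi,\lambda\}+\lambda L\lambda+2LP .
\]
Insert $L\lambda=S\kappa+3\rho$, $\Psi=W+2SP$ and $\delta W=6LP-2S\delta P$. The result is
\[
LQ=\tfrac43S\rho+\tfrac73\lambda\rho-\tfrac23Y+\tfrac13\delta W-\Theta .
\]
Comparison gives the equation for $S\rho$, and also
\[
LQ=-\tfrac15\delta W-\tfrac2{15}Y-\tfrac13\lambda\rho-\Theta .
\]

Now apply $L$ to \eqref{E1}:
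\[
S(LQ)+\tfrac13\{\Psi,Q\}+2Q\,L\lambda+2\lambda\,LQ+LW=0 .
\]
Substitute the values of $LQ$ and $L\lambda$, and expand with \eqref{closed}, the formula for $SE$, and
\begin{align*}
SY&=\tfrac12\{Q,W\}-\tfrac12\lambda Y-\{P,W\}-\tfrac32\kappa W+\tfrac34\{\lambda,SW\}+\tfrac14\lambda\,\delta W,\\
S\{P,Q\}&=\tfrac23\big(\{SP,Q\}-Q\delta P+\{P,SQ\}+P\delta Q\big).
\end{align*}
The terms in $\lambda Y$, $\lambda^2\rho$, $\lambda^2E$, $QE$, $\kappa\lambda Q$, $P\rho$, $Q\delta P$ and $\{SP,Q\}$ cancel. There remains one tenth of the left side of \eqref{obs}, together with
\[
-\tfrac16\big(\lambda\{P,Q\}+2P\{Q,\lambda\}+2Q\{\lambda,P\}\big).
\]
This last expression is zero by Euler's identity.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

We apply the classical treatment of total differential equations (Eisenhart 1927). By \eqref{c1}, the system \eqref{closed} expresses $e_1u$ and $e_2u$ as polynomials in $u$. It therefore defines vector fields $\cE_1,\cE_2$ on the space of $(t,x,p,u)$, lying over $e_1,e_2$. Put $\cE_0=[\cE_1,\cE_2]$. The fields $[\cE_0,\cE_a]$ have only $u$-components. Let $\cJ$ be the ideal generated by these components and all their iterated derivatives along $\cE_1,\cE_2$. The generators are polynomials in $u$. Define
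\[
\cX_o=\{u\in\C^8:\ \text{every element of $\cJ$ vanishes at $(o,u)$}\}.
\]

The graph of a solution is tangent to $\cE_0,\cE_1,\cE_2$, so $u(o)\in\cX_o$. Conversely, every bracket of three or more of the fields $\cE_1,\cE_2$ has its components in $\cJ$. If $u\in\cX_o$, the Lie algebra generated by $\cE_1,\cE_2$ thus has rank three at $(o,u)$. A Lie algebra of analytic vector fields has an integral manifold through each point, of dimension equal to its rank there (Nagano 1966). Here that manifold is the graph of a solution.

The graph is swept out by the flows of the $\cE_i$. Hence the solution is determined by $u(o)$ and depends holomorphically on it. Together with Proposition~\ref{det}, this proves part (a). \qed

\section{Classification of the transformations}

\subsection{Equations with $W\equiv0$}

Here \eqref{obs} reads $Q\rho=0$. Since $Q\equiv0$ implies $\rho\equiv0$ by \eqref{E2}, every solution has $\rho\equiv0$. Thus $\cX_o\subset\C^6$. To prove equality it suffices to exhibit a six parameter family for $\dddot x=0$.

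That equation has the five first integrals
\[
1,\qquad q,\qquad p-tq,\qquad x-tp+\tfrac12t^2q,\qquad p^2-2xq .
\]
Take a three dimensional subspace of their span, and arrange a basis of it as a vector $\mathbf J=\mathbf a+q\mathbf b$. The map $\mathbf F=\mathbf a\times\mathbf b$ sends each solution into the line with coordinates $\mathbf J$. The first three integrals give $\mathbf F=(-p,t,1)$, which satisfies \eqref{AB}. So all nearby subspaces give GLTs.

Suppose two of these GLTs are equivalent. Then $\tilde{\mathbf J}=c\,M\mathbf J$ for a constant matrix $M$ and a first integral $c$. Both vectors are affine in $q$, and $\mathbf a,\mathbf b$ are independent, so $c_q=0$. A first integral with $c_q=0$ is constant. Hence the two subspaces coincide. The Grassmannian of three dimensional subspaces of $\C^5$ has dimension six, and part (b) follows.

\subsection{Plane section equations}

Near a generic point, a non-planar surface can be written $\mathbf X=(t,X_2(t,x),X_3(t,x))$ with
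\begin{equation}\label{nondeg}
\det(e_1\mathbf X,\ \mathbf X_x,\ e_1^2\mathbf X)\ne0 .
\end{equation}
A prime will denote $e_1$. Let $\mathbf R=(1,\mathbf X)$, and let $g=c_0+\mathbf c\cdot\mathbf X$ be non-zero at the point considered. The vector
\[
\mathbf F_g=g\mathbf R'-g'\mathbf R
\]
represents the point at which the tangent line with direction $\mathbf X'$ meets the plane $g=0$. The tangent lines of a plane section lie in its own plane. So $\mathbf F_g$ maps the section into the line in which the two planes meet. Modulo $\mathbf R$, the vectors $\mathbf F_g,e_1\mathbf F_g,e_2\mathbf F_g$ are $g\mathbf R',g\mathbf R'',g\mathbf R_x$, which are independent by \eqref{nondeg}. Hence $\mathbf F_g$ is a GLT.

Let $\lambda^0$ and $V^0$ belong to $g=1$, the plane at infinity. Then $V^0\mathbf R'=0$ and $V^0\mathbf R=-\mathbf R_x+\lambda^0_2\mathbf R'$. It follows that
\[
\big(V^0-(g'/g)e_2\big)\mathbf F_g=-(g_x/g)\,\mathbf F_g .
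\]
The form belonging to $\mathbf F_g$ is therefore
\begin{equation}\label{planes}
\lambda^g=\lambda^0+Sg/g=\lambda^0+(g'/g)\,y_1 .
\end{equation}
Different planes give different forms, which proves part (d).

All the $\lambda^g$ have the same $\rho$, by \eqref{exact}. By \eqref{nondeg}, the values of $g,g',g_x,g''$ at a point can be prescribed freely. Hence so can $s,e_1s,e_2s$, where $s=g'/g$. Since a solution is determined by $u$ at one point, \emph{every solution of the form $\lambda^0+sy_1$ with the same $\rho$ as $\lambda^0$ is one of the $\lambda^g$}.

\subsection{The form $\rho$ is constant in families}

The main step towards part (c) is to let the parameter of a family run over a compact curve, and to study the poles in that parameter.

Let $\Gamma\subset\cX_o$ be an irreducible algebraic curve, and $\bar\Gamma$ its smooth compact model. Choose a small disc $\Delta\subset\bar\Gamma$ that embeds in $\Gamma$. The solutions $\lambda^\tau$, $\tau\in\Delta$, are defined on a common ball $U$ about $o$, which may be taken as small as we wish.

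\begin{lemma}\label{mero}
There is a ball $U'\subset U$ such that $\lambda(m,\tau)=\lambda^\tau(m)$ extends from $U'\times\Delta$ to a meromorphic solution of \eqref{E1} and \eqref{E2} on $U'\times\bar\Gamma$.
\end{lemma}

\begin{proof}
Regard a solution as the function $\lambda_1+\lambda_2q$ of $n=(m,q)$, where $m=(t,x,p)$. Let $n(s)=(m(s),q(s))$ be the trajectory of $D$ through $n$. Let $\xi_i(s,n)$, $i=0,1,2$, be the solutions of the variational equation along it with $\partial_s^j\xi_i=\delta_{ij}$ at $s=0$ for $j=0,1,2$. By \eqref{linop} and \eqref{ric},
\[
\lambda(n(s))=\partial_s\xi/\xi,\qquad \xi=\xi_0+\lambda(n)\,\xi_1+(D\lambda+\lambda^2)(n)\,\xi_2 .
\]
For fixed $s$ the map $n\mapsto n(s)$ is a local biholomorphism. Differentiating the last formula with respect to $n$ therefore expresses the derivatives of $\lambda$ at $n(s)$ through those at $n$. The former determine $u(m(s))$. By \eqref{closed}, the latter are polynomials in $u(m)$. Hence
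\begin{equation}\label{rational}
u(m(s))=R(s,n,u(m))\big/\xi(s,n,u(m))^j
\end{equation}
for some $j$. Here $R$ and $\xi$ are polynomials in $u$ whose coefficients are holomorphic in $(s,n)$ and do not depend on the solution. Moreover $\xi=\exp\int_0^s\lambda\,ds$ is non-zero as long as the trajectory stays where $\lambda$ is holomorphic.

Starting from $(o,q_1)$, move for time $s_1$ to a point $m_1$. Then, starting from $(m_1,q_2)$, move for time $s_2$ to a point $m_2$. For small $s_1\ne0$ the points $m_1(s_1,q_1)$ fill a surface. Since $H$ has no integral surfaces, we can choose $s_1,q_1,q_2$ so that $e_1+q_2e_2$ is transversal to this surface at $m_1$. With $q_2$ fixed, $(s_1,q_1,s_2)$ are then coordinates for $m_2$ on a ball $U'$ about $m_1$.

Apply \eqref{rational} twice. It shows that $u(m_2)$ is a ratio of polynomials in $u(o)$, with coefficients holomorphic on $U'$ and denominator non-zero for $\tau\in\Delta$. Since $u(o)$ is meromorphic on $\bar\Gamma$, this is the required extension. The equations persist by the identity theorem.
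\end{proof}

The next argument is a dominant balance, as in Painlev\'e analysis (Ablowitz \textit{et al.} 1980).

\begin{lemma}\label{poles}
Let $Z$ be an irreducible component of the polar set of $\lambda(m,\tau)$, and $h=0$ a reduced equation for it near a generic point. Then $Sh\neq0$ at generic points of $Z$, and
\begin{equation}\label{pole}
\lambda=r\,\frac{Sh}{h}+\mu,\qquad r\in\{1,2\},
\end{equation}
with $\mu$ holomorphic. The form $\rho(m,\tau)$ is independent of $\tau$.
\end{lemma}

\begin{proof}
Write $\lambda=h^{-j}(l+O(h))$ with $j\ge1$ and $l\not\equiv0$ on $Z$. If $Sh$ vanished on $Z$, then $S$ would not raise the order of a pole. The term $\lambda^3$ in \eqref{ric} could then not be cancelled.

So $Sh\not\equiv0$ on $Z$, and the first three terms of \eqref{ric} have poles of orders $j+2$, $2j+1$ and $3j$. This forces $j=1$. The coefficient of $h^{-3}$ is then $l(l-Sh)(l-2Sh)$, which gives \eqref{pole}.

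By \eqref{exact}, $\lambda$ and $\mu$ have the same $\rho$. Thus $\rho$ has no polar hypersurface, and so it is holomorphic on $U'\times\bar\Gamma$. As $\bar\Gamma$ is compact, $\rho$ does not depend on $\tau$.
\end{proof}

The Taylor coefficients of $\rho$ at $o$ are polynomials in $u(o)$. They are constant on $\Delta$, hence on $\Gamma$. Any two points of an irreducible variety lie on an irreducible curve. Therefore \emph{all solutions in one irreducible component of $\cX_o$ have the same $\rho$}.

\subsection{Proof of Theorem \ref{main}(c)}

Let $W\not\equiv0$, and suppose that $\cX_o$ has a component of positive dimension. Take $\Gamma$ in this component, with $\Delta$ disjoint from the other components. Fix $\tau_0\ne\tau_1$ in $\Delta$.

\medskip\noindent\emph{Step 1: adapted coordinates.} Let $l$ be the difference of two solutions with the same $\rho$. The equation for $S\rho$ in \eqref{closed} gives
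\begin{equation}\label{kernel}
\{l,W\}=5\,l\rho .
\end{equation}
This condition is linear in $l$ over the meromorphic functions. If both $y_1$ and $y_2$ satisfied it, we would have $3W=y_1\partial_1W+y_2\partial_2W=0$. So all its solutions are multiples of $\ell=\lambda^{\tau_1}-\lambda^{\tau_0}$.

Shrink $U'$ so that $\ell$ has no zeros. By \eqref{exact}, $\ell=Sg/g$ for some function $g$. Let $\tilde x$ be a second first integral of the line field $\ker\ell\subset H$, independent of $g$. Then $\theta$ is proportional to $d\tilde x-\tilde p\,dg$ for some function $\tilde p$. Thus $(g,\tilde x,\tilde p)$ are contact coordinates, and we rename them $(t,x,p)$.

The transformed equation has a GLT, so it is again of the form \eqref{cubic}, and $W\not\equiv0$ still holds. By the remark at the end of \S2,
\begin{equation}\label{adapted}
\lambda^{\tau_1}=\lambda^{\tau_0}+St/t,\qquad \lambda(m,\tau)-\lambda^{\tau_0}(m)\ \text{ is a multiple of } y_1 .
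\end{equation}
In particular, $\lambda_2$ is holomorphic and independent of $\tau$.

\medskip\noindent\emph{Step 2: some pole has $r=1$.} The polar set is non-empty because $\lambda$ depends on $\tau$. It does not meet $U'\times\Delta$, so its fibres over $U'$ are finite. Hence the projection of each component to $U'$ contains an open set.

On a component with $r=2$, the double poles in $Q=S\lambda+\frac12\lambda^2+2P$ cancel. Write $Q=h^jQ_*$ with $j\geq-1$ and $Q_*\not\equiv0$ on $Z$. The leading term of $SQ+2\lambda Q$ is $(j+4)h^{j-1}Q_*Sh$. Since $W$ is holomorphic, \eqref{E1} forces $j\ge1$.

If all components had $r=2$, then $Q$ would be holomorphic, and so independent of $\tau$. It would vanish on an open subset of $U'$, giving $Q\equiv0$ and $W\equiv0$. Therefore some component $Z$ has $r=1$.

\medskip\noindent\emph{Step 3: two relations among the coefficients.} Since $\lambda_2$ has no pole, $e_2$ is tangent to $Z$, and we may take $h$ independent of $p$. Put $\gamma=Sh=h'y_1$. From \eqref{pole},
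\[
Q=-\frac{\gamma^2}{2h^2}+\frac{S\gamma+\mu\gamma}{h}+\text{holomorphic terms}.
\]
By \eqref{c3}, $\delta Q-\{\lambda,Q\}$ has at most a double pole, with coefficient
\[
-\tfrac32\{\gamma,S\gamma\}-\tfrac32\gamma\,\delta\gamma+3\gamma\{\mu,\gamma\}.
\]
Here $\{\gamma,S\gamma\}=h'(h_xy_1-\frac13h'\partial_2^2\Phi)$, $\delta\gamma=-h_x$ and $\{\mu,\gamma\}=-\lambda_2h'$. So the coefficient equals
\[
h'^2\big((a_2-3\lambda_2)y_1+3a_3y_2\big).
\]
It vanishes on $Z$, by \eqref{E2} and because $\rho$ is holomorphic. The projection of $Z$ contains an open set, so throughout $U'$
\begin{equation}\label{par}
a_3=0,\qquad a_2=3\lambda_2 .
\end{equation}

\medskip\noindent\emph{Step 4: construction of the surface.} From now on $\lambda=\lambda^{\tau_0}$. By \eqref{par}, $Sy_1=\eta y_1$ with $\eta=-\frac13(a_1y_1+2a_2y_2)$. By \eqref{ric}, the form $\lambda+Sg/g$ solves \eqref{E1} exactly when
\[
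S^3g+3\lambda S^2g+(3S\lambda+3\lambda^2+4P)Sg=0 .
\]
By \eqref{adapted} this holds for $g=t$. Hence
\[
\beta:=S\eta+\eta^2+3\lambda\eta+3S\lambda+3\lambda^2+4P=0 .
\]
At $y=(1,q)$ we have $\beta=3D\lambda+3\lambda^2-2\phi_q\lambda-\phi_p$. In view of \eqref{par}, its coefficient of $q$ is
\[
\beta_1=e_1a_2+3e_2\lambda_1+\tfrac13a_1a_2-2a_2\lambda_1-e_2a_1 .
\]
Put $\Xi=\eta+4k$. With $k,\sigma,N$ as in Proposition~\ref{det},
\begin{equation}\label{Xi}
\begin{aligned}
S\Xi+\Xi^2+k\Xi-N&=\beta=0,\\
\delta\Xi-\{\lambda,\Xi\}-\sigma&=\delta\eta+\kappa-\{\lambda,\eta\}=-\tfrac13\beta_1=0 .
\end{aligned}
\end{equation}

Let $\mathbf F$ be a fundamental solution of \eqref{linear}. Define a covector $b$ by $b(\mathbf F)=1$ and $b(S\mathbf F)=\Xi$. By \eqref{Xi} and \eqref{c1}, $b(\nabla_aS\mathbf F)=\nabla_a\Xi+\Xi_a\Xi$, and therefore $e_ab=-\Xi_ab$. The direction of $b$ is constant along $e_1$ and $e_2$, hence constant. So some solution $f_0$ of \eqref{linear} has $Sf_0/f_0=\Xi$.

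Choose the basis so that $\mathbf F=f_0\,(1,A,B)$. Then \eqref{linear} gives $S^2A+(2\Xi+k)SA=0$ and $VA=0$. At $y=(1,q)$ these read
\[
D^2A+(3\lambda_1-a_1-a_2q)\,DA=0,\qquad A_x=\lambda_2\,e_1A-\lambda_1A_p .
\]
The coefficient of $q^2$ in the first equation gives $A_{pp}=0$. The coefficient of $q$ gives
\[
2e_1A_p+A_x+3(\lambda_1A_p-\lambda_2e_1A)=0,
\]
which by the second equation is $e_1A_p=A_x$. Thus $A=A_0(t,x)+pA_1(t,x)$ with $\partial_tA_1=\partial_xA_0$. In other words $A=e_1X_2$ for a function $X_2(t,x)$. In the same way $B=e_1X_3$.

Put $\mathbf X=(t,X_2,X_3)$, so that $\mathbf X'=(1,A,B)$. The first condition in \eqref{AB} is \eqref{nondeg}. Along each solution $\mathbf c\cdot\mathbf X'=0$ for a constant $\mathbf c\ne0$, so $\mathbf c\cdot\mathbf X$ is constant. By \eqref{nondeg}, exactly one plane section has a given jet $(t,x,p,q)$. The equation is therefore the plane section equation of $\mathbf X$, and $\lambda^{\tau_0}$ is the form $\lambda^0$ of \S4.2.

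\medskip\noindent\emph{Step 5: the component.} Let $m\in U'$. By \S4.3 and \eqref{kernel}, every solution in a component of $\cX_m$ through $\lambda^0$ has the same $\rho$ as $\lambda^0$ and is of the form $\lambda^0+sy_1$. By \S4.2, these solutions are exactly the three parameter family \eqref{planes}.

Finally, integrate \eqref{closed} along a path in $U$ from $o$ to $m$. This identifies a neighbourhood of $\lambda^{\tau_0}$ in $\cX_o$ biholomorphically with a neighbourhood of it in $\cX_m$. The component we started from thus has dimension three and corresponds to the family of planes. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Rational equations}

\begin{corollary}\label{alg}
Let $\phi$ be rational, with coefficients in a computable subfield of $\C$. One can decide, by differentiation and elimination alone, whether \eqref{ode} has a GLT on some open set, and whether it is locally contact equivalent to a plane section equation. If it is not so equivalent, it has finitely many classes of GLTs at each point, and each $\lambda$ is an algebraic function of $(t,x,p)$.
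\end{corollary}

\begin{proof}
First check \eqref{cubic}. In $\C(t,x,p)[u]$, let $\cJ_n$ be the ideal generated by the components of $[\cE_0,\cE_a]$ and their derivatives of order at most $n$. This ascending chain is stationary from the first $n$ with $\cJ_n=\cJ_{n+1}$, and Gr\"obner bases detect that $n$. For $o$ outside a hypersurface, $\cX_o$ is the specialization of the zero set of $\cJ_n$.

So a GLT exists exactly when $1\notin\cJ_n$. By Theorem~\ref{main}, the zero set then has dimension $0$, $3$ or $6$, and the dimension is positive exactly in the plane section case. In dimension $0$ its points are algebraic over $\C(t,x,p)$.
\end{proof}

In the last case the only integration needed to find the GLT is that of the linear system \eqref{linear}.

\section{Application}

\subsection{Example 1: a three parameter family}

Consider Example 3 in \S3 of Chandrasekar \textit{et al.} (2006),
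\[
\dddot x+4\alpha x\ddot x+3\alpha\dot x^2+6\alpha^2x^2\dot x+\alpha^3x^4=0,\qquad\alpha\neq0 .
\]
Its solutions are $\alpha x=\dot v/v$ with $v$ a cubic polynomial in $t$. They are the plane sections of the surface with homogeneous coordinates $\alpha xt^i-it^{i-1}$, $i=0,\dots,3$. This surface is the tangent developable of the twisted cubic. The coefficient of $q$ in $W$ is $5\alpha/3\neq0$. So the variety of GLTs has dimension exactly three at generic points.

Every linear homogeneous equation is also a plane section equation. Its surface has homogeneous coordinates $(\psi_1(t),\psi_2(t),\psi_3(t),x)$, where the $\psi_i$ are a basis of solutions.

\subsection{Example 2: no transformation, or exactly one}

Let $\dddot x=a(t,x)+b(t,x)\dot x$. Then
\[
P=-\tfrac14by_1^2,\qquad W=wy_1^3,\qquad w=-a_x+\tfrac12b_t-\tfrac12b_xp,\qquad \delta W=-3w_py_1^2 .
\]
Assume $w\not\equiv0$, and write $Q=Q_0y_1^2+Q_1y_1y_2+Q_2y_2^2$.

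We first show that $\rho=0$. By \eqref{obs}, $y_1^2$ divides $Q\rho$. If $\rho_2\not\equiv0$, then $Q=Q_0y_1^2$, and \eqref{E2} makes $\rho$ a multiple of $y_1$, a contradiction. So $\rho=\rho_1y_1$.

Suppose $\rho_1\not\equiv0$. Then $Q_2=0$. The equation $\delta\rho=0$ and the $y_1y_2$ term of the equation for $S\rho$ give $\lambda_2=0$. The $y_1^2y_2$ term of \eqref{obs} is
\[
40Q_1\rho_1+24wQ_2+12w_p\lambda_2=0,
\]
so $Q_1=e_2\lambda_1=0$. The $y_1^2y_2$ term of \eqref{E1} now gives $\partial_x\lambda_1=0$. Hence $\rho=0$ by \eqref{defs}, again a contradiction.

Thus $\rho=0$ and $\lambda=S\xi/\xi$, where $\xi(t,x,p)$ solves the variational equation. The equation for $S\rho$ reduces to $\lambda_2=w_p/w$. Therefore $\xi=w\,g(t,x)$ for some function $g$.

\medskip\noindent(i) \emph{The equation $\dddot x=a(t,x)$ has no GLT if $a_{xx}\not\equiv0$.} Here $\xi=\xi(t,x)$ and $D^3\xi=a_x\xi$. The coefficient of $q$ gives $\xi=cx+\psi(t)$ with $c$ constant. The remaining terms give $ca+\dddot\psi=a_x\xi$. Differentiating in $x$ yields $a_{xx}\xi=0$, which is impossible.

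\medskip\noindent(ii) \emph{The travelling wave equation $\dddot x=x\dot x$ of the Korteweg--de Vries equation has exactly one class of GLTs where $\dot x\neq0$.} Here $w=-p/2$. For $\xi=pg$ the variational equation becomes
\[
p\,D^3g+3q\,D^2g+2xp\,Dg=0 .
\]
The coefficients of $q^2$, $q$ and $1$ give in turn $g_x=0$, $g_{tt}=0$ and $g_t=0$. So there is at most one class. It is realized by $A=\frac12p^2-\frac16x^3$ and $B=x$, that is, by
\[
\hat w=x,\qquad dz=\frac{\dot x\,dt}{\sqrt{\dot x^2-x^3/3}} .
\]

\subsection{Example 3: linearization and integrability}

A GLT supplies two first integrals, $I_1=DA/DB$ and $I_2=A-I_1B$. The common kernel of $dI_1$ and $dI_2$ projects onto the plane spanned by $e_1+qe_2$ and $\partial_x+(\lambda_1+\lambda_2q)\partial_p$. This plane determines $\lambda$. Hence two inequivalent GLTs supply three independent integrals.

A single GLT need not lead to quadratures. The Chazy equation $\dddot x=2x\ddot x+2\dot x^2$ has the GLT $A=p-x^2$, $B=t$. What remains to be solved is $\dot x=x^2+I_1t+I_2$. For $I_1\ne0$ this is the Riccati form of Airy's equation, which has no Liouvillian solution (Kovacic 1986).

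\section{Conclusion}

We have shown that linearizability of a third order equation by a GLT is governed by two explicit equations for one linear form. These close into a polynomial first order system, and so the existence of a GLT becomes an algebraic question. We have also classified the equations that have infinitely many inequivalent GLTs. They are the plane section equations, with a six parameter family when $W\equiv0$ and three parameter families otherwise.

The results are local and holomorphic, and concern the target equation $d^3\hat w/dz^3=0$ of the original definition. We have not found an explicit bound for the number of isolated classes. That question, and the corresponding problem for equations of order four and higher, are left open.

\end{document}
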